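\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{example}[thm]{\bf Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\BI}{BI}
\DeclareMathOperator{\Burch}{Burch}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\Rb{\overline R}

\begin{document}

\title[Density of the residue field in syzygies]{Burch index, density of the residue field and common summands of syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

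\begin{abstract}
Let $R$ be a local ring of depth zero and Burch index at least $2$. We show that copies of the residue field account for a positive proportion of the generators of the high syzygies of every non-free module. This proportion tends to a limit that depends only on $R$, and we give a sharp lower bound for the limit. In fact, an $n$-th syzygy is determined by its number of generators, up to a summand of exponentially small relative size. Apart from the explicit bound, these results hold over every local ring of depth zero and embedding dimension at least $2$ over which each non-free module has a syzygy with a simple summand.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fm,k)$ be a Noetherian local ring of depth $0$, and let $M$ be a finitely generated $R$-module that is not free. The minimal free resolution of $M$ is infinite, and one may ask how much its syzygies $\syz_n(M)$ remember about $M$. In this paper we show that, over a large class of rings, they remember very little beyond their numbers of generators, the Betti numbers $\beta_n(M)$.

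Write $\widehat R=S/I$, where $(S,\fn)$ is regular and $I\subseteq\fn^2$. Following work of Dao, Kobayashi and Takahashi \cite{DKT}, Dao and Eisenbud \cite{DE} introduced the \emph{Burch index}
$$
\Burch(R)=\dim_k\ \fn/\bigl(I\fn:(I:\fn)\bigr).
$$
They proved that if $\Burch(R)\geq2$, then $k$ is a direct summand of $\syz_n(M)$ for $n\geq7$, and the entries of the $n$-th matrix in the minimal resolution of $M$ generate $\fm$ for $n\geq6$. DeBellevue and Miller \cite[Theorem A]{DM} replaced $7$ by the optimal value $5$.

Let $\kappa_n(M)$ be the number of copies of $k$ that split off $\syz_n(M)$. DeBellevue and Miller also gave an explicit exponential lower bound for $\kappa_n(M)$ when $M$ is a Golod module \cite[Theorem B]{DM}. For general $M$ they observed exponential growth along a subsequence, and reported computations suggesting that the bound $\kappa_n(M)\geq1$ is far from the truth. Our first result gives the actual size of $\kappa_n(M)$. Let $\gamma=\limsup\beta_n(k)^{1/n}$ be the curvature of $k$.

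\begin{thm}\label{intro1}
Let $R$ be a local ring of depth $0$ and Burch index $b\geq2$, and let $M$ be a non-free $R$-module.
\begin{enumerate}
\item For every $n\geq5$ we have $\kappa_n(M)\geq\beta_{n-4}(M)$. For every $n\geq4$, the entries of the $n$-th matrix in the minimal free resolution of $M$ generate $\fm$.
\item The limit $\delta(R)=\lim_{n\to\infty}\kappa_n(M)/\beta_n(M)$ exists and does not depend on $M$. It satisfies
$$
\delta(R)\ \geq\ \frac1{\gamma^2}\left(1-\frac1{(1+\gamma)^b}\right).
$$
\end{enumerate}
\end{thm}

These bounds are sharp. For every $b\geq2$ there is a ring for which equality holds in (2). For every $b\geq4$ there is an example in which $\kappa_5(M)=\beta_1(M)$, $\kappa_4(M)=0$, and the entries of the third matrix do not generate $\fm$.

The existence of $\delta(R)$ comes from a statement about the whole syzygy module. Its hypothesis is only a weak form of the conclusion of Dao and Eisenbud.

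\begin{thm}\label{intro2}
Let $R$ be a local ring of depth $0$ and embedding dimension at least $2$. Suppose that every non-free module $M$ has $\kappa_n(M)>0$ for some $n\geq1$. Then there are constants $C$ and $0<\theta<1$, depending only on $R$, with the following property. If $n\geq1$ and $M,N$ are modules with $\beta_n(M)=\beta_n(N)$, then
$$
\syz_n(M)\cong Q\oplus M',\qquad \syz_n(N)\cong Q\oplus N',
$$
where $Q$ is a direct sum of modules $\syz_i(k)$ with $i\geq0$, and each of $M',N'$ is generated by at most $C\theta^n\beta_n(M)$ elements.
\end{thm}

Any two non-free modules can be compared in this way, since their $n$-th Betti numbers become equal after taking suitable direct powers. It follows that $\delta(R)$ exists and is positive for all these rings. When $R$ is complete, every indecomposable module occurs in high syzygies with a limiting frequency that is independent of the module being resolved. Theorem~\ref{main} contains the full statement, together with a criterion for the hypothesis that involves only $R/\soc R$. It covers the rings of Burch index $1$ treated in \cite[Theorem 3.1(2)]{DE}.

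Simple summands of syzygies were studied earlier by Lescot \cite{Les} for rings with $\fm^3=0$. Decompositions of the syzygies of $k$ itself are the subject of \cite{CDEKPU}, for Golod rings, and of \cite{CK}. Theorem~\ref{intro2} shows that, under its hypothesis, such decompositions describe almost all of every high syzygy.

We prove Theorem~\ref{intro1}(1) in Section~\ref{sec-lin} by a calculation with Eisenbud operators. In Section~\ref{sec-main} we compare syzygies by adapting Doeblin's coupling argument for Markov chains. Section~\ref{sec-lie} uses the homotopy Lie algebra to pass from one summand to many. In the last section we bound $\delta(R)$ and give the examples that establish sharpness.

\section{Notation and preliminary results}

Modules are finitely generated. Unless we say otherwise, $R$ has depth $0$ and embedding dimension $e\geq2$. Thus a non-free module has $\beta_n>0$ for all $n$. We write $\mu(X)$ for the minimal number of generators of $X$, and
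$$
\kappa(X)=\dim_k\,(\soc X+\fm X)/\fm X
$$
for the largest $c$ such that $k^c$ is a direct summand of $X$. Both functions are additive on direct sums and unchanged by completion.

Set $\Rb=R/\soc R$. Every $\syz_n(M)$ with $n\geq1$ is an $\Rb$-module. Syzygies, $\Tor$ and $\Ext$ are taken over $R$, even for $\Rb$-modules.

Let $(F,d)$ be the minimal free resolution of $M$, and put $T_n(M)=F_n\otimes k=\Tor_n(M,k)$. Suppose that $n\geq2$, or that $n=1$ and $M$ is an $\Rb$-module. Then $\soc(\syz_nM)=(\soc R)F_{n-1}$. Hence each $s\in\soc R$ defines a linear map
$$
\sigma_s\colon T_{n-1}(M)\to T_n(M),\qquad \sigma_s(\overline v)=\overline{v'}\quad\text{where } dv'=sv.
$$
These maps commute with the maps induced by morphisms of complexes. Let $\Sigma_n(M)\subseteq T_n(M)$ be the sum of their images.

\begin{prop}\label{count}
For $n$ and $M$ as above, $\Sigma_n(M)$ is the image of $\Tor_n(M,\Rb)\to\Tor_n(M,k)$, and its dimension is $\kappa_n(M)$.
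\end{prop}

\begin{proof}
Both spaces consist of the classes of the elements $v'\in F_n$ with $dv'\in(\soc R)F_{n-1}$. The isomorphism $T_n(M)\cong\syz_n(M)\otimes k$ carries these classes onto the image of the socle.
\end{proof}

We use the following standard facts about the Yoneda algebra $E=\Ext(k,k)$; see \cite[Sections 7.3, 10.1 and 10.2]{A}. It is the enveloping algebra of a graded Lie algebra $\pi=\bigoplus_{i\geq1}\pi^i\subseteq E$, which is closed under graded commutators and under squares of odd elements. We have $\pi^1=E^1=\Hom_k(\fm/\fm^2,k)$, and $\pi^2\neq0$ because $R$ is not regular. By a theorem of Gulliksen, $\pi$ is finite dimensional only if $R$ is a complete intersection.

Filter $E$ by the number of factors from $\pi$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the associated graded algebra is
$$
A=\textstyle\bigwedge(\pi^{\rm odd})\otimes\Sym(\pi^{\rm even}).
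$$
Thus the ordered monomials in any ordered homogeneous basis of $\pi$, with odd elements occurring at most once, form a basis of $E$. In particular the series $P(t)=\sum\beta_n(k)t^n$ is the product of $(1+t)/(1-t^2)$ and a series with non-negative coefficients. So the sequence $\beta_n(k)$ is non-decreasing.

\begin{prop}\label{growth}
Set $\|N\|=\max\{\beta_0(N),\dots,\beta_e(N)\}$. There are constants $C_0,C_1$ such that, for all modules $N$ and all $m,p\geq0$,
$$
\beta_m(N)\leq C_0\|N\|\,\beta_m(k)\qquad\text{and}\qquad \beta_{m+p}(k)\leq C_1\beta_p(k)\beta_m(k).
$$
Moreover $1\leq\gamma<\infty$, and $P(t)\to\infty$ as $t$ increases to $1/\gamma$.
\end{prop}

\begin{proof}
Let $K$ be the Koszul complex on minimal generators of $\fm$, let $h=\dim_kH(K)$, and let $F$ be the minimal resolution of $N$. The modules $H_i=H_i(K\otimes F)=H_i(K\otimes N)$ are $k$-vector spaces and vanish for $i>e$. Filtering by the degree in $F$ gives $\dim H_i\leq h\|N\|$. The complex $K\otimes F\otimes k$ has zero differential, so its $m$-th homology has dimension at least $\beta_m(N)$. The spectral sequence $\Tor_{m-i}(H_i,k)\Rightarrow H_m(K\otimes F\otimes k)$ now yields
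$$
\beta_m(N)\leq\sum_{i=0}^e h\|N\|\,\beta_{m-i}(k)\leq(e+1)h\|N\|\,\beta_m(k).
$$

Applying this to $\syz_l(k)$ for $0\leq l\leq e$ bounds $\|\syz_p(k)\|$ by a constant times $\beta_p(k)$. Applying it to $\syz_p(k)$ then gives the second inequality. The sequence $C_1\beta_m(k)$ is therefore submultiplicative. By Fekete's lemma $\gamma$ is finite and $C_1\beta_m(k)\geq\gamma^m$, which proves the last assertion.
\end{proof}

\section{Burch index and the ranks of linear parts}\label{sec-lin}

For the results in depth $0$ we may complete $R$, and so we write $R=S/I$ as in the introduction. Choose $s_1,\dots,s_r\in I:\fn$ lifting a basis of $\soc R$, and a basis $\chi_1,\dots,\chi_q$ of $\Hom_k(I/\fn I,k)$. Define $\xi_{ij}\in E^1=\Hom_k(\fn/\fn^2,k)$ by
$$
\xi_{ij}(x)=\chi_i(xs_j).
$$
The common kernel of these forms is $(I\fn:(I:\fn))/\fn^2$. Hence they span a space $B\subseteq E^1$ of dimension $\Burch(R)$.

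Applying a form $\xi\in E^1$ to the entries of $d_{n+1}$ gives a map $\xi\colon T_{n+1}(M)\to T_n(M)$. Up to a sign depending on $n$, its transpose is left multiplication by $\xi$ on $\Ext^n(M,k)$. Next, lift $d$ to maps $\tilde d$ of free $S$-modules $\widetilde F_n$. The entries of $\tilde d^{\,2}$ lie in $I$, and applying $\chi_i$ to them gives a map $\chi_i\colon T_{n+2}(M)\to T_n(M)$, as in \cite{E}.

The following is a quantitative form of \cite[Proposition 3.4]{DE}, which goes back to Kustin and Vraciu and to \cite{DKT}.

\begin{prop}\label{rank}
For every module $M$ and every $n\geq0$, the number $\kappa_{n+2}(M)$ is at least the rank of
$$
(\xi_{ij})\colon T_{n+1}(M)^r\longrightarrow T_n(M)^q.
$$
In particular, it is at least the rank of each $\xi_{ij}\colon T_{n+1}(M)\to T_n(M)$.
\end{prop}

\begin{proof}
Given $v_1,\dots,v_r\in\widetilde F_{n+1}$, choose $v'\in\widetilde F_{n+2}$ with $\tilde dv'\equiv\sum s_jv_j$ modulo $I\widetilde F_{n+1}$. Then $\overline{v'}\in\Sigma_{n+2}(M)$, and $\tilde d^{\,2}v'\equiv\sum s_j\tilde dv_j$ modulo $\fn I\widetilde F_n$. Thus $\chi_i(\overline{v'})=\sum_j\xi_{ij}(\overline{v_j})$ for all $i$. So the image of $(\xi_{ij})$ is contained in the image of $\Sigma_{n+2}(M)$ under $(\chi_1,\dots,\chi_q)$, and Proposition~\ref{count} applies.
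\end{proof}

The Koszul relation in the next proof plays the role of the Burch cycles of \cite{DM}. We construct it directly in the minimal resolution, once for each generator.

\begin{thm}\label{linear}
Suppose that $\Burch(R)\geq2$, and let $N$ be an $\Rb$-module. For every nonzero $\xi\in E^1$, the map $\xi\colon T_3(N)\to T_2(N)$ has rank at least $\mu(N)$. Consequently $\kappa_4(N)\geq\mu(N)$.
\end{thm}

\begin{proof}
Since $\dim B\geq2$, some $\eta=\xi_{ij}$ is linearly independent of $\xi$. Choose $x,y\in\fn$ with $\eta(x)=\xi(y)=1$ and $\xi(x)=0$. Let $v\in\widetilde F_0$. Using $s_jN=0$, $\fn s_j\subseteq I$ and the exactness of $F$, we can choose successively $v_1\in\widetilde F_1$, $v_x,v_y\in\widetilde F_2$ and $v_3\in\widetilde F_3$ so that, modulo $I$,
$$
\tilde dv_1\equiv s_jv,\qquad \tilde dv_x\equiv xv_1,\qquad \tilde dv_y\equiv yv_1,\qquad \tilde dv_3\equiv yv_x-xv_y.
$$
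Then $\xi(\overline{v_3})=\overline{v_x}$. Also $\tilde d^{\,2}v_x\equiv xs_jv$ modulo $\fn I\widetilde F_0$, so $\chi_i(\overline{v_x})=\eta(x)\overline v=\overline v$. Therefore $\chi_i\circ\xi\colon T_3(N)\to T_0(N)$ is surjective, which proves the first claim. For the second, take $\xi$ to be a nonzero entry of the matrix $(\xi_{ij})$ and use Proposition~\ref{rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro1}(1)]
For $n\geq5$, apply Theorem~\ref{linear} to $\syz_{n-4}(M)$. For $n\geq4$, applying it to $\syz_{n-3}(M)$ shows that no nonzero linear form on $\fm/\fm^2$ vanishes on all entries of $d_n$.
\end{proof}

This also lowers the threshold in \cite[Corollary 0.2]{DE} by two. Recall that in positive depth the Burch index is the largest Burch index of a quotient of $R[z]_{\fm R[z]}$ by a maximal regular sequence.

\begin{cor}
Let $R$ have arbitrary depth $t$ and Burch index at least $2$, and let $M$ have infinite projective dimension. If $n\geq t+3$, then the entries of a minimal presentation of $\syz_n(M)$ span a subspace of codimension at most $t$ in $\fm/\fm^2$.
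\end{cor}

\begin{proof}
We may assume that $\Burch(R/(\underline x))\geq2$ for a maximal regular sequence $\underline x$ in $R$. Since $\Tor_i(M,R/(\underline x))=0$ for $i>t$, the resolution of $\syz_t(M)$ remains a minimal resolution modulo $\underline x$. Now apply Theorem~\ref{intro1}(1).
\end{proof}

\section{Common summands of high syzygies}\label{sec-main}

Our main theorem contains Theorem~\ref{intro2}.

\begin{thm}\label{main}
Let $R$ be a local ring of depth $0$ and embedding dimension at least $2$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] Every non-free module $M$ has $\kappa_n(M)>0$ for some $n\geq1$.
\item[(b)] The natural map $\Tor_j(\Rb,\Rb)\to\Tor_j(k,k)$ is nonzero for some $j\geq1$.
\item[(c)] There is $j\geq1$ such that $\kappa_j(N)\geq\mu(N)$ for every $\Rb$-module $N$.
\item[(d)] There is $\delta(R)>0$ such that $\kappa_n(M)/\beta_n(M)\to\delta(R)$ for every non-free module $M$.
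\end{itemize}
When they hold, there are constants $C$ and $0<\theta<1$ with the following properties.
\begin{enumerate}
\item The conclusion of Theorem~\ref{intro2} holds.
\item Let $\varphi$ be a function on isomorphism classes of modules that is additive on direct sums and satisfies $0\leq\varphi\leq\mu$. Then there is a number $\delta_\varphi$ such that, for all non-free $M$ and all $n\geq1$,
$$
\left|\frac{\varphi(\syz_nM)}{\beta_n(M)}-\delta_\varphi\right|\leq C\theta^n.
$$
\end{enumerate}
\end{thm}

\begin{remark}
If $\Burch(R)\geq2$, then (c) holds with $j=4$ by Theorem~\ref{linear}, and Section~\ref{sec-lie} is not needed to obtain (d), (1) and (2). If $\Burch(R)=1$, then by \cite[Theorem 3.1(2)]{DE} condition (a) holds exactly when $k$ is a summand of $\syz_s(\BI(R))$ for some $s\geq1$. Here $\BI(R)$ is the ideal of $R$ corresponding to $I\fn:(I:\fn)$. Embedding dimension $1$ must be excluded, since $k[x]/(x^3)$ satisfies (a) but not (d).
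\end{remark}

We first show that, under (c), the copies of $k$ in one fixed syzygy are responsible for a definite fraction of all later Betti numbers.

\begin{prop}\label{fraction}
Assume {\rm(c)}. There are $p\geq1$ and $0<\epsilon<1$ such that
$$
\kappa_p(N)\,\beta_m(k)\geq\epsilon\,\beta_{m+p}(N)
$$
for all $\Rb$-modules $N$ and all $m\geq0$.
\end{prop}

\begin{proof}
By (c), $k$ is a summand of $\syz_i(k)$ for every $i\geq j$, and $k^{\beta_l(N)}$ is a summand of $\syz_{l+j}(N)$ for every $l\geq0$. With $p=2j+e$ it follows that $\kappa_p(N)\geq\|N\|$. Proposition~\ref{growth} gives
$$
\beta_{m+p}(N)\leq C_0\|N\|\,\beta_{m+p}(k)\leq C_0C_1\beta_p(k)\cdot\kappa_p(N)\beta_m(k).\qedhere
$$
\end{proof}

\begin{prop}\label{couple}
Assume {\rm(c)}, and let $p,\epsilon$ be as above. If $X,Y$ are $\Rb$-modules and $\beta_n(X)=\beta_n(Y)$, then $\syz_n(X)$ and $\syz_n(Y)$ have a common summand $Q$ that is a direct sum of modules $\syz_i(k)$, and whose complements have at most $(1-\epsilon)^{\lfloor n/p\rfloor}\beta_n(X)$ generators.
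\end{prop}

\begin{proof}
We use induction on $n$. If $n<p$, take $Q=0$. Otherwise write $n=m+p$, and let $c=\min\{\kappa_p(X),\kappa_p(Y)\}$. Then
$$
\syz_p(X)\cong k^c\oplus X_1,\qquad\syz_p(Y)\cong k^c\oplus Y_1
$$
for some $\Rb$-modules $X_1,Y_1$. Apply Proposition~\ref{fraction} to whichever of $X,Y$ attains the minimum. This gives $c\beta_m(k)\geq\epsilon\beta_n(X)$, and hence
$$
\beta_m(X_1)=\beta_m(Y_1)=\beta_n(X)-c\beta_m(k)\leq(1-\epsilon)\beta_n(X).
$$
Induction provides a common summand $Q_1$ of $\syz_m(X_1)$ and $\syz_m(Y_1)$. The module $Q=\syz_m(k)^c\oplus Q_1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (d)$\Rightarrow$(a) is clear, and (a)$\Rightarrow$(b) follows from Proposition~\ref{obstruction} below.

Assume (b), and let $N$ be an $\Rb$-module with $\mu=\mu(N)$. The projection $\Rb^{\,\mu}\to k^\mu$ factors through $N$. Thus the direct sum of $\mu$ copies of the map in (b) factors as
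$$
\Tor_j(\Rb^{\,\mu},\Rb)\to\Tor_j(N,\Rb)\to\Tor_j(N,k)\to\Tor_j(k^\mu,k).
$$
The middle map has rank $\kappa_j(N)$ by Proposition~\ref{count}, so (c) holds.

Now assume (c). Proposition~\ref{couple}, applied to $\syz_1(M)$, $\syz_1(N)$ and $n-1$, proves (1) with $\theta=(1-\epsilon)^{1/p}$ and $C=(1-\epsilon)^{-1}$. For arbitrary non-free $M,N$, apply (1) to $M^{\beta_n(N)}$ and $N^{\beta_n(M)}$. The contribution of $Q$ to $\varphi$ cancels, and we obtain
$$
\left|\frac{\varphi(\syz_nM)}{\beta_n(M)}-\frac{\varphi(\syz_nN)}{\beta_n(N)}\right|\leq C\theta^n.
$$
Taking $N=\syz_l(M)$ for all $l$ shows that the ratios for $M$ form a Cauchy sequence whose $n$-th term is within $C\theta^n$ of the limit. Taking $N=k$ shows that the limit is independent of $M$. This proves (2).

Finally, take $\varphi=\kappa$. We have $\kappa_{n+j}(k)\geq\beta_n(k)\geq\beta_{n+j}(k)/(C_1\beta_j(k))$, so the limit is positive. This is (d).
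\end{proof}

\begin{cor}
Suppose that $R$ is complete and satisfies the conditions of Theorem~\ref{main}. There is a probability distribution $\nu$ on the isomorphism classes of indecomposable modules with the following property. For every set $\mathcal X$ of such classes, every non-free $M$ and every $n\geq1$, the fraction of the generators of $\syz_n(M)$ contributed by summands in $\mathcal X$ is within $C\theta^n$ of $\nu(\mathcal X)$. Moreover, $\nu(X)>0$ if and only if $X$ is a summand of some $\syz_i(k)$.
\end{cor}

\begin{proof}
By the Krull--Schmidt theorem, the number of generators contributed by summands in $\mathcal X$ is a function $\varphi$ as in Theorem~\ref{main}(2). The convergence is uniform in $\mathcal X$, so the limit is again a probability distribution. Taking $M=k$ shows that $\nu$ is supported on summands of syzygies of $k$. Conversely, a summand $X$ of $\syz_i(k)$ occurs at least $\kappa_n(k)$ times in $\syz_{n+i}(k)$. Hence $\nu(X)\geq\delta(R)/(C_1\beta_i(k))$.
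\end{proof}

\begin{example}
The error term cannot be removed, and $\theta$ cannot be chosen independently of $R$. For $c\geq1$ let
$$
R=k[[x,y_1,\dots,y_c,z]]\big/\bigl((y_1,\dots,y_c)^2+z(x,y_1,\dots,y_c,z)\bigr),
$$
a ring of Burch index $c+2$. Put $\mathfrak p=(y_1,\dots,y_c,z)$ and $M=R/\mathfrak p$. Then $\syz_1(M)\cong M^c\oplus k$, so $M^{c^n}$ is a summand of $\syz_n(M)$. Syzygies of $k$ are free at $\mathfrak p$, while $M$ is not. Therefore the module $M'$ in Theorem~\ref{intro2} needs at least $c^n$ generators. Quadratic monomial algebras are Koszul, so $\beta_n(k)\leq(c+2)^n$. Proposition~\ref{growth} now forces $\theta\geq c/(c+2)$.
\end{example}

\begin{example}
Burch index $2$ does not suffice in positive depth. Over $R=k[[x,y,z]]/(x,y)^2$, the module $M=R/(x,y)$ has $\syz_n(M)\cong M^{2^n}$. Localizing at $(x,y)$ shows that no syzygy of $k$ is a summand of this module.
\end{example}

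\section{The homotopy Lie algebra and $k$-summands}\label{sec-lie}

It remains to prove that (a) implies (b).

\begin{prop}\label{obstruction}
Suppose that $\kappa_j(k)>0$ for some $j\geq1$, and that $\Tor_n(\Rb,\Rb)\to\Tor_n(k,k)$ is zero for all $n\geq1$. Then there is a non-free module $M$ with $\kappa_n(M)=0$ for all $n$.
\end{prop}

We shall find $M$ such that $\Ext(M,k)$ is not a faithful $E$-module. Steps 3 and 4 use a graded version of the $\Delta$-method for enveloping algebras, due to Bergen and Passman \cite{BP}.

\begin{proof}
Over an Artinian complete intersection with $e\geq2$, the modules $\syz_n(k)$ with $n\geq1$ are indecomposable and not cyclic. So $R$ is not a complete intersection, and $\pi$ has nonzero elements of arbitrarily large degree.

Elements of $E$ will be homogeneous, and $|u|$ denotes the degree of $u$. ``For large $x$'' means for all nonzero $x\in\pi$ of sufficiently large degree. Write $u^\flat\in A$ for the leading form of $u\neq0$ in the PBW filtration. Taking leading forms shows that, for nonzero $x\in\pi$ and $u\in E$,
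\begin{equation}\label{nzd}
xu\neq0\quad\text{if $|x|$ is even or $|x|>|u|$.}
\end{equation}

\smallskip\noindent\emph{Step 1. There are a nonzero left $E$-linear map $D\colon E^{>0}\to E$ of degree $-1$ and a nonzero $u'\in E$ such that $u'D(E^{>0})=0$.}

Let $g\colon\Rb\to k$ be the projection. The connecting homomorphism identifies the left $E$-module $\Ext^{>0}(\Rb,k)$ with $\Ext(\soc R,k)\cong E^r$, with a shift of degree by one. The map $E^j\to\Ext^j(\Rb,k)$ given by $a\mapsto ag$ is dual to $\Tor_j(\Rb,k)\to\Tor_j(k,k)$. By Proposition~\ref{count} and the symmetry of $\Tor$, it has rank $\kappa_j(k)>0$. Let $D$ be a nonzero component of the resulting map $E^{>0}\to E^r$.

Since $\Sigma_j(k)\neq0$, there are $s\in\soc R$ and $a\in E^j$ with $u':=\sigma_s^*(a)\neq0$, where $\sigma_s^*$ is the transpose of $\sigma_s$. Let $f\in E$. As $\sigma_s$ commutes up to sign with the chain maps lifting $f$ and $g$, we have
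$$
u'fg=\pm\sigma_s^*(afg)=\pm(af)\circ g_*\circ\sigma_s
$$
as functionals on $T_{n-1}(\Rb)$, where $n=j+|f|$. By the hypothesis and Proposition~\ref{count}, $g_*$ kills $\Sigma_n(\Rb)$. Hence $u'fg=0$ for all $f$, and so $u'D(E^{>0})=0$.

\smallskip
Let $\Delta=\{w\in\pi\mid[x,w]=0\text{ for large }x\}$. This is a graded ideal of $\pi$, and it contains the squares of its odd elements. Thus $E\Delta=\Delta E$ is a two-sided ideal of $E$.

\smallskip\noindent\emph{Step 2. The space $\Delta$ is finite dimensional and lies in odd degrees, and $D(E\Delta)=0$.}

Let $0\neq w\in\Delta$. For large $x$ we have $wD(x)=\pm xD(w)$. Choose an ordered basis of $\pi$ that begins with $w^2$ (only if $w$ is odd and $w^2\neq0$), then $w$, then $x$. Every ordered monomial occurring in an element of $wE$ involves $w$ or $w^2$. No monomial of $xD(w)$ does, since $|D(w)|<|w|$. Both sides of the equation therefore vanish. By \eqref{nzd},
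$$
D(w)=0,\qquad\text{and}\qquad wD(x)=0\ \text{ for large }x.
$$
In particular $D(E\Delta)=0$.

As $E^{>0}=E\pi$, there is $a\in\pi$ with $D(a)\neq0$. Multiply the equation $D([x,a])=xD(a)\pm aD(x)$ on the left by $w$. For large $x$ we have $wD([x,a])=0$, and also
$$
waD(x)=\pm awD(x)+[w,a]D(x)=0,
$$
because $[w,a]\in\Delta$. Thus $xwD(a)=0$ for large $x$, and so $wD(a)=0$. By \eqref{nzd}, $|w|$ is odd and at most $|D(a)|$. This completes Step 2.

\smallskip
Brackets and squares of elements of $\Delta$ are even elements of $\Delta$, so they vanish. Hence $\Delta$ generates an exterior subalgebra of $E$. Fix an ordered homogeneous basis of $\pi$ that ends with a basis of $\Delta$, and regard its members as the variables of $A$. The ideal $E\Delta$ is spanned by the ordered monomials that involve a variable from $\Delta$. In particular, leading forms of its elements lie in $\Delta A$.

For $x\in\pi$, the commutator $[x,-]$ induces the derivation $\partial_x=\sum_y[x,y]\,\partial/\partial y$ of $A$, where $y$ runs over the variables. We need the following observation.
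\begin{itemize}
\item[$(*)$] Let $y_1,\dots,y_m$ be distinct variables outside $\Delta$, and let $v_1,\dots,v_m\in A$. If $\sum[x,y_i]v_i=0$ for large $x$, then every $v_i$ is zero.
\end{itemize}
Indeed, for large $x$ the elements $[x,y_i]$ are combinations of variables that occur in none of $v_1,\dots,v_m$. If $\lambda_i$ is the coefficient of a given monomial in $v_i$, it follows that $[x,\sum\lambda_iy_i]=0$ for large $x$. So $\sum\lambda_iy_i\in\Delta$, and every $\lambda_i$ is zero.

\smallskip\noindent\emph{Step 3. The space $\Delta$ is nonzero.}

Choose $0\neq u\in D(E^{>0})$, and let $J\subseteq A$ be spanned by the leading forms of elements of $EuE$. The space $J$ is stable under every $\partial_x$. By Step 1 we have $u'EuE=0$, so $u'^\flat J=0$.

Let $w_1,\dots,w_m$ be the odd variables of degree at most $|u'|$. Grade $A$ by the number of factors $w_i$, and call the least degree of a nonzero component of an element its \emph{order}. The lowest component of $u'^\flat$ lies in $\bigwedge(w_1,\dots,w_m)\otimes\Sym(\pi^{\rm even})$. Its product with any nonzero element not involving the $w_i$ is therefore nonzero. So every nonzero element of $J$ has positive order.

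Choose a nonzero $v\in J$ of least order $l\geq1$, with lowest component $v_l$. For large $x$, the component of degree $l-1$ of $\partial_xv\in J$ is $\sum[x,w_i]\,\partial v_l/\partial w_i$, and it must vanish. If $\Delta=0$, then $(*)$ gives $\partial v_l/\partial w_i=0$ for all $i$. This is impossible, because the $w_i$ are exterior variables and $l\geq1$.

\smallskip\noindent\emph{Step 4. Let $c\in E$ have positive even degree. If for each $a\in\pi$ we have $ca\equiv\pm ac$ modulo $E\Delta$, then $c\in E\Delta$.}

After subtracting an element of $E\Delta$, we may assume that no ordered monomial of $c$ involves $\Delta$. Suppose that $c\neq0$. For large $x$ we have $xc^\flat=c^\flat x\notin\Delta A$, so the hypothesis forces $[x,c]\in E\Delta$. Hence $\partial_xc^\flat\in\Delta A$. For large $x$ this element involves no variable from $\Delta$, so it is zero. By $(*)$, all partial derivatives of $c^\flat$ vanish. Thus $c^\flat$ involves no odd variable, and it is a nonzerodivisor of $A$.

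Since $D(E\Delta)=0$, we have $cD(a)=\pm aD(c)$ for all $a\in\pi$. Choosing $a$ with $D(a)\neq0$ shows that $D(c)\neq0$. Now take a variable $x$ with $|x|>|c|$. Then $xD(c)\neq0$, and
$$
c^\flat D(x)^\flat=\pm\,x\,D(c)^\flat.
$$
The left side does not involve $x$, since $c$ and $D(x)$ both have degree less than $|x|$. This is a contradiction.

\smallskip\noindent\emph{Step 5. Construction of $M$.}

Let $\zeta\neq0$ be an element of $\Delta$ of the largest degree $l$. It is central in the graded sense, and $\zeta^2=0$. By PBW, $\{a\in E\mid a\zeta=0\}=E\zeta$. In the derived category of $R$, form a triangle
$$
k[l-1]\xrightarrow{\ \iota\ }X\xrightarrow{\ g_0\ }k\xrightarrow{\ \zeta\ }k[l],
$$
and set $V=\Ext(X,k)$. Suppressing shifts, we have an exact sequence of left $E$-modules
$$
E\xrightarrow{\ \cdot\zeta\ }E\xrightarrow{\ \cdot g_0\ }V\xrightarrow{\ \cdot\iota\ }E\xrightarrow{\ \cdot\zeta\ }E.
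$$
Choose $g_1\in V^{2l-1}$ with $g_1\iota=\zeta$. Then $V=Eg_0+Eg_1$ and $\zeta g_0=0$. Since $\zeta g_1\iota=0$, we have $\zeta g_1=cg_0$ for some $c\in E$ of even degree $3l-1$.

Let $a\in\pi$. As $a\zeta=\pm\zeta a$, there is a morphism $\tilde a\colon X\to X[|a|]$ with $g_0\tilde a=ag_0$ and $\tilde a\iota=\pm\iota a$. Then $g_1\tilde a\iota=\pm ag_1\iota$, so $g_1\tilde a=\pm ag_1+a'g_0$ for some $a'\in E$. Multiplying on the left by $\zeta$ gives $cag_0=\pm acg_0$. Thus $ca\equiv\pm ac$ modulo $E\zeta$, and Step 4 shows that $c\in\Delta E$.

Let $\omega=\omega'\zeta\neq0$ be the product of a homogeneous basis of $\Delta$ ending with $\zeta$. For $a\in\pi$ and $w$ in this basis, $[a,w]$ is a combination of the other basis elements, by degree. Hence $\omega$ is central in the graded sense. Also $\omega'\Delta\subseteq k\omega$. It follows that
$$
\omega g_0=0\qquad\text{and}\qquad\omega g_1=\omega'cg_0\in\omega Eg_0=0.
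$$
Therefore $\omega V=0$.

Let $F$ be a minimal free resolution of $X$, and put $M=\coker(F_{l+1}\to F_l)$. Since $X$ has no homology in degrees $\geq l$, the complex $F_{\geq l}$ resolves $M$, and $\Ext(M,k)$ is a shift of $V^{\geq l}$. The space $V$ contains $E/E\zeta$, so it is infinite dimensional and $M$ is not free. If $k$ were a summand of some $\syz_n(M)$, then $\Ext(M,k)$ would contain a shifted copy of $E$. This is impossible because $\omega$ kills $\Ext(M,k)$.
\end{proof}

\section{Some computations of the density}

Suppose that $R$ satisfies the conditions of Theorem~\ref{main}. Since $\kappa_n(k)/\beta_n(k)\to\delta(R)$ and $P(t)$ diverges at $1/\gamma$, we have
\begin{equation}\label{abel}
\delta(R)=\lim_{t\uparrow1/\gamma}\ \frac{\sum_{n\geq1}\kappa_n(k)t^n}{P(t)}.
\end{equation}
To estimate the numerator we use a fact about exterior algebras.

\begin{prop}\label{exterior}
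Let $B$ be a vector space of dimension $b$, and let $\Phi$ be an $r\times q$ matrix whose entries lie in $B$ and span it. Let $h_n$ be the rank of $\Phi\colon(\bigwedge^nB)^q\to(\bigwedge^{n+1}B)^r$. Then
$$
\sum_n h_nt^n\geq(1+t)^b-t^b\qquad\text{for }0<t\leq1.
$$
\end{prop}

\begin{proof}
We use induction on $b$, the case $b=0$ being trivial. Take a nonzero column, and let its entries span a space $B_1$ of dimension $a$. The annihilator of this column in $\bigwedge B$ is generated by $\bigwedge^aB_1$. So the submodule that it generates contributes $(1+t)^b-t^a(1+t)^{b-a}$ to the sum. This submodule maps to zero in $(\bigwedge(B/B_1))^r$. By induction, the image of $\Phi$ in that quotient contributes at least $(1+t)^{b-a}-t^{b-a}$ more. Since $t\leq1$, the latter quantity is at least $t^a(1+t)^{b-a}-t^b$. Adding the two contributions gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro1}(2)]
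The limit exists and is independent of $M$ by Theorems~\ref{linear} and~\ref{main}. Let $\Phi$ be the transpose of the matrix $(\xi_{ij})$. By Proposition~\ref{rank}, $\kappa_{n+2}(k)$ is at least the rank of left multiplication $\Phi\colon(E^n)^q\to(E^{n+1})^r$. Passing to the associated graded algebra $A$ cannot increase this rank. Now $A=\bigwedge B\otimes A'$, where $A'$ has Hilbert series $P(t)/(1+t)^b$. For $0<t<1/\gamma$, Proposition~\ref{exterior} therefore gives
\begin{equation}\label{series}
\sum_{n\geq1}\kappa_n(k)t^n\ \geq\ t^2\left(1-\frac{t^b}{(1+t)^b}\right)P(t).
\end{equation}
The bound follows from \eqref{abel}.
\end{proof}

\begin{thm}\label{sharp}
Let $b\geq2$, let $G=k[x_1,\dots,x_b]/(x_1^4,\dots,x_b^4)$, and let $f=(x_1\cdots x_b)^3$. The ring $R=G/(f)$ has Burch index $b$, and
$$
P(t)=\frac1{(1-t)^b-t^2},\qquad\delta(R)=\frac1{\gamma^2}\left(1-\frac1{(1+\gamma)^b}\right).
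$$
\end{thm}

For instance, $b=2$ gives $\gamma=2$ and $\delta(R)=2/9$. The formula for $P(t)$ is a case of a theorem of Levin and Avramov \cite{LA}. We need the resolution itself, which we obtain by Golod's construction.

\begin{proof}
The monomials $s_i=f/x_i$ form a basis of $\soc R$. The product $x_is_i=f$ is a minimal generator of the defining ideal $I$, while $x_js_i\in\fn I$ for $j\neq i$. Hence $\Burch(R)=b$.

Let $X$ be Tate's dg algebra resolution of $k$ over $G$. It is the tensor product of the periodic resolutions over the rings $k[x_i]/(x_i^4)$. It has a basis $\varepsilon_\alpha$, for $\alpha\in\mathbb N^b$, with
$$
d\varepsilon_\alpha=\sum_{\alpha_i\text{ odd}}\pm x_i\varepsilon_{\alpha-1_i}+\sum_{\alpha_i>0\text{ even}}\pm x_i^3\varepsilon_{\alpha-1_i},
$$
where $1_i$ is the $i$-th unit vector. A $k$-linear contraction of the first tensor factor onto $k$ gives a map $h\colon X\to X$ of degree $1$. It commutes with $x_2,\dots,x_b$ and satisfies $dh+hd=1$ on $x_1X$.

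Put $z_\alpha=h(f\varepsilon_\alpha)\in x_2^3X$. Then $dz_\alpha=f\varepsilon_\alpha$ and $z_\alpha z_{\alpha'}=0$. The complex $fX$ has zero differential, so the $z_\alpha$ represent a basis of $H_{>0}(\overline X)$, where $\overline X=X/fX$. Let $V$ be a vector space with basis elements $v_\alpha$ of degree $|\alpha|+2$, and let $\mathsf T(V)$ be its tensor algebra. Extend the differential of $\overline X$ to $Y=\overline X\otimes_k\mathsf T(V)$ by
$$
d(y\otimes v_\alpha\otimes w)=dy\otimes v_\alpha\otimes w+(-1)^{|y|}yz_\alpha\otimes w.
$$
This is a minimal complex of free $R$-modules. It fits into an exact sequence $0\to\overline X\to Y\to Y\otimes V\to0$, whose connecting map sends $1\otimes v_\alpha$ to the class of $z_\alpha$. Induction on the degree shows that $Y$ resolves $k$. Since $V$ has Hilbert series $V(t)=t^2(1-t)^{-b}$, we get $P(t)=(1-t)^{-b}/(1-V(t))$, as claimed.

In $X$, the element $d(s_i\varepsilon_\alpha)$ is $\pm f\varepsilon_{\alpha-1_i}$ if $\alpha_i$ is odd, and is zero otherwise. The element $y=h(s_i\varepsilon_\alpha)$ lies in $x_2X$, so it kills every $z_{\alpha'}$. The homotopy identity thus gives, in $Y$,
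$$
s_i\varepsilon_\alpha\otimes w=d\bigl(y\otimes w\pm1\otimes v_{\alpha-1_i}\otimes w\bigr),
$$
where the second term is present only if $\alpha_i$ is odd. Hence $\bigoplus_{n\geq1}\Sigma_n(k)$ is spanned by the tensors $1\otimes v_\alpha\otimes w$ for which $\alpha$ has at least one even coordinate. Its Hilbert series is
$$
t^2\left(\frac1{(1-t)^b}-\frac{t^b}{(1-t^2)^b}\right)\frac1{1-V(t)}.
$$
So \eqref{series} is an equality, and \eqref{abel} gives the value of $\delta(R)$.
\end{proof}

Our last example shows that Theorem~\ref{intro1}(1) cannot be improved by assuming that the Burch index is large. An example with $\kappa_4(M)=0$ and Burch index $3$ was found by computer in \cite[Example 3.6]{DE}.

\begin{example}
Let $b\geq4$, and let $G$ and $R$ be as in Theorem~\ref{sharp}. Set
$$
R'=R[z]/(z^2,zx_1^2,\dots,zx_b^2),\qquad M=R'/(z)=R.
$$
The socle of $R'$ is spanned by the $s_i$ and $zx_1\cdots x_b$. If $I'$ is the defining ideal of $R'$, then $z$ multiplies each of these monomials into $\fn I'$, and $f$ is still a minimal generator of $I'$. So $\Burch(R')=b$. We claim that, over $R'$,
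$$
\kappa_n(M)=0\ \text{ for }n\leq4,\qquad\kappa_5(M)=1=\beta_1(M).
$$

The first syzygy of $M$ is $N=G/(x_1^2,\dots,x_b^2)$. Give each $x_i$ degree $1$ and $z$ degree $2$, and place the generator of $N$ in degree $0$. Define the \emph{excess} of a homogeneous element of $\Tor_n$ to be its internal degree minus $2n$. We record it by a variable $u$ in Poincar\'e series. Then
$$
P^G_N=(1-t)^{-b},\qquad P^G_k=\left(\frac{1+tu^{-1}}{1-t^2}\right)^b.
$$
Put $c=3b-4$. The standard change of rings inequalities \cite[Section 3.3]{A} respect internal degrees, and give coefficientwise
$$
P^R_N\preccurlyeq\frac{P^G_N}{1-t^2u^cP^G_k},\qquad P^{R'}_N\preccurlyeq P^R_NP^{R'}_R=P^R_N\bigl(1+tP^{R'}_N\bigr).
$$
Thus the possible excesses in $T_n=\Tor^{R'}_n(N,k)$ are
$$
T_0,T_1:\ 0;\qquad T_2:\ 0,c;\qquad T_3:\ 0,c-1,c;\qquad T_4:\ 0,c-2,c-1,c,2c.
$$
Moreover, the part of $T_4$ of excess $2c$ has dimension at most $1$.

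The operator $\sigma_s$ raises excess by $c+1$ for $s=s_i$, and by $b$ for $s=zx_1\cdots x_b$. Since $4\leq b<c-2$, these operators vanish on $T_0$, $T_1$ and $T_2$, and they map $T_3$ into the part of $T_4$ of excess $2c$. Proposition~\ref{count} gives $\kappa_n(M)=0$ for $2\leq n\leq4$ and $\kappa_5(M)\leq1$. The modules $M$ and $N$ are cyclic and not simple, and $\kappa_5(M)\geq1$ by Theorem~\ref{intro1}. This proves the claim.

Finally, since $\kappa_4(M)=0$, Proposition~\ref{rank} shows that every $\xi_{ij}$ vanishes on the entries of the third matrix in the resolution of $M$. These entries therefore do not generate the maximal ideal.
\end{example}

\end{document}
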